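\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Hyponormal Toeplitz operators on the Bergman space]{Hyponormal Toeplitz operators with harmonic symbols on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 47B35; Secondary 47B20, 30H20.}
\keywords{Toeplitz operator, hyponormality, Bergman space, harmonic symbol, semialgebraic set.}

\begin{abstract}
We prove a Bergman space version of Cowen's theorem. If $\phi=f+\bar g$ is bounded and harmonic, and $f$ is univalent or $f'$ is outer, then $T_\phi$ is hyponormal exactly when $g'=uf'$ with $u$ in the closed unit ball of $H^\infty$. This condition is sufficient for every $f$, and it characterizes the harmonic symbols that are hyponormal on all the standard weighted Bergman spaces. It is no longer necessary when $f$ has a critical point. We show that no finite system of polynomial inequalities in the coefficients can replace it, even for symbols of degree two.
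\end{abstract}
\maketitle

\section{Introduction}

Write $dA$ for area measure divided by $\pi$. For $\alpha\ge0$, the Bergman space $A^2_\alpha$ consists of the analytic functions $x$ on the unit disk $\D$ for which
$$\|x\|_\alpha^2=\int_\D|x|^2(1-|z|^2)^\alpha\,dA<\infty .$$
The classical Bergman space is $L^2_a=A^2_0$. With $P$ the orthogonal projection of the ambient $L^2$ space onto $A^2_\alpha$, a bounded function $\phi$ gives the Toeplitz and Hankel operators
$$T_\phi x=P(\phi x),\qquad H_\phi x=(I-P)(\phi x),\qquad x\in A^2_\alpha .$$
An operator $T$ is hyponormal when $T^*T\ge TT^*$. Since $T_\phi^*T_\phi+H_\phi^*H_\phi=T_{|\phi|^2}$, we have
\begin{equation}\label{comm}
T_\phi^*T_\phi-T_\phi T_\phi^*=H_{\bar\phi}^*H_{\bar\phi}-H_\phi^*H_\phi .
\end{equation}

On the Hardy space, hyponormality is described by Cowen's theorem.

\begin{theorem}[\cite{Cowen}, \cite{NT}]
A Toeplitz operator on $H^2$ with bounded symbol $\phi$ is hyponormal precisely when $\phi-u\bar\phi\in H^\infty$ for some $u\in H^\infty$ with $\|u\|_\infty\le1$.
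\end{theorem}

The corresponding problem on $L^2_a$, for bounded harmonic symbols $\phi=f+\bar g$ with $f$ and $g$ analytic, goes back to Sadraoui's thesis \cite{Sad}. \v Cu\v ckovi\'c and Curto \cite{CC} took up the search for a version of Cowen's theorem in this setting. Recently Kong, Li, Sun and Zheng \cite{KLSZ} found such a theorem for dual Toeplitz operators, which act on $(L^2_a)^\perp$. Their idea is to factor an operator inequality by the following theorem, to identify the factor by an injectivity argument, and to estimate it on reproducing kernels.

\begin{theorem}[Douglas \cite{Douglas}]\label{douglas}
Let $A:\mathcal H\to\mathcal K_1$ and $M:\mathcal H\to\mathcal K_2$ be bounded operators between Hilbert spaces. If $A^*A\le c^2M^*M$, then $A=BM$ for some $B:\mathcal K_2\to\mathcal K_1$ with $\|B\|\le c$.
\end{theorem}

For dual Toeplitz operators the products in \eqref{comm} occur in the opposite order, and the factor is unique because nonzero Hankel operators on $L^2_a$ are injective. That argument does not apply to \eqref{comm} itself. We apply it instead after replacing $H_{\bar\phi}$ by multiplication by $f'$, whose adjoint is injective in the cases below. Let $N^+$ denote the Smirnov class; outer functions are understood in $N^+$ (see \cite{Duren}). The main result of the paper reads as follows.

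\begin{theorem}\label{main}
Let $\alpha\ge0$, and let $\phi=f+\bar g$ be bounded and harmonic on $\D$, with $f$ nonconstant. Assume one of the following:
\begin{enumerate}[(i)]
\item $f$ is univalent or, more generally, $f'$ has no zeros and $(1-|z|)|f''/f'|$ is bounded;
\item $f'$ is outer;
\item $g'/f'$ belongs to $N^+$.
\end{enumerate}
Then $T_\phi$ is hyponormal on $A^2_\alpha$ if and only if
\begin{equation}\label{crit}
g'=uf'\quad\text{for some }u\in H^\infty(\D)\text{ with }\|u\|_\infty\le1 .
\end{equation}
\end{theorem}

Condition \eqref{crit} says that $|g'|\le|f'|$ throughout $\D$, that is, the Jacobian of $\phi$ is nonnegative.

Earlier results for general harmonic symbols give necessary conditions only. Sadraoui \cite{Sad} showed that if $T_\phi$ is hyponormal on $L^2_a$ and $f'\in H^2$, then $g'\in H^2$ and $|g'|\le|f'|$ almost everywhere on the circle. This already gives the necessity in Theorem \ref{main}(ii) when $\alpha=0$ and $f'\in H^2$. Ahern and \v Cu\v ckovi\'c \cite{AC} proved, with no smoothness assumption, that $\limsup_{z\to\zeta}(|f'|^2-|g'|^2)\ge0$ at each boundary point $\zeta$. Necessary conditions for symbols with four terms are in \cite{CC}, and for an annulus in \cite{SG}. The sufficient conditions known to us concern special symbols: a monomial $f$ (see \cite{Sad} and the account in \cite{SG}), or polynomials with few terms under algebraic constraints \cite{Hwang, LS}. We claim no novelty for monomial $f$ on $L^2_a$.

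The sufficiency of \eqref{crit} needs no hypothesis on $f$, nor on the domain. Let $\Omega\subset\mathbb C$ be a bounded domain. Call a weight $w=e^{-\psi}$ \emph{admissible} if $\psi$ is smooth and subharmonic on $\Omega$ and $w$ is integrable. Let $A^2_w(\Omega)$ be the space of analytic functions in $L^2(\Omega,w\,dA)$. The operators $T_\phi$ and $H_\phi$ are defined as before, and \eqref{comm} holds. The weights $(1-|z|^2)^\alpha$, $\alpha\ge0$, are admissible on $\D$. We write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$.

\begin{theorem}\label{domain}
Let $w$ be admissible, and let $\phi$ be bounded, harmonic and nonconstant on $\Omega$. Suppose that $\partial\bar\phi=u\,\partial\phi$ with $u\in H^\infty(\Omega)$. Then $T_\phi$ is hyponormal on $A^2_w(\Omega)$ if and only if $\|u\|_\infty\le1$.
\end{theorem}

Two special cases of Theorem \ref{main} are worth recording.

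\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item Let $\Omega$ be bounded and simply connected, and let $G\in H^\infty(\Omega)$. Then $T_{z+\bar G}$ is hyponormal on the unweighted Bergman space of $\Omega$ if and only if $|G'|\le1$ on $\Omega$.
\item Let $f$ and $g$ be polynomials such that $f$ is nonconstant and $g'/f'$ has no pole in $\D$. Then $T_{f+\bar g}$ is hyponormal on $A^2_\alpha$ if and only if $|g'|\le|f'|$ on the unit circle.
\end{enumerate}
\end{corollary}

If the weight is allowed to vary, the characterization holds for all harmonic symbols.

\begin{theorem}\label{scale}
For a bounded harmonic function $\phi=f+\bar g$ on $\D$, the following are equivalent:
\begin{enumerate}[(a)]
\item $|g'|\le|f'|$ on $\D$;
\item $T_\phi$ is hyponormal on $A^2_\alpha$ for every $\alpha\ge0$;
\item $T_\phi$ is hyponormal on $A^2_\alpha$ for an unbounded set of $\alpha\ge0$.
\end{enumerate}
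\end{theorem}

On one fixed space, every critical point of $f$ destroys the necessity of \eqref{crit}.

\begin{theorem}\label{critical}
Let $\alpha\ge0$, and let $f\in H^\infty(\D)$ be nonconstant with $f'(a)=0$ for some $a\in\D$. Then there is $g\in H^\infty(\D)$ such that $T_{f+\bar g}$ is hyponormal on $A^2_\alpha$ and $g'/f'$ has a pole at $a$.
\end{theorem}

Thus, for a nonconstant polynomial $f$, condition \eqref{crit} is the correct criterion for all $g$ exactly when $f'$ has no zero in $\D$.

For trigonometric polynomials on the Hardy space, Zhu \cite{Zhu} reduced hyponormality to finitely many algebraic inequalities in the coefficients. The criteria in \cite{Hwang, LS} and the necessary condition in \cite{CC} have the same form, so one may ask for such a criterion for all harmonic polynomials on $L^2_a$. There is none. Recall that a subset of $\mathbb R^n$ is \emph{semialgebraic} if it is a finite union of sets, each defined by finitely many polynomial equations and inequalities.

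\begin{theorem}\label{trans}
The set of $(a,c)\in\mathbb R^2$ for which the Toeplitz operator with symbol $\frac12z^2-az+c\bar z$ is hyponormal on $L^2_a$ is not semialgebraic. Hence, for each $n\ge2$, the harmonic polynomials of degree at most $n$ that give hyponormal operators do not form a semialgebraic set.
\end{theorem}

We do not obtain a criterion on a single space for symbols that satisfy none of (i)--(iii). Theorem \ref{trans} shows that any such criterion must be transcendental. Section \ref{sec2} contains the proofs of Theorems \ref{main}, \ref{domain} and \ref{scale} and of Corollary \ref{cor}. Theorems \ref{critical} and \ref{trans} are proved in Section \ref{sec3}.

\section{Proof of the main results}\label{sec2}

We begin on a bounded domain $\Omega$ with an admissible weight $w=e^{-\psi}$. Inner products and norms without subscripts are those of $L^2(\Omega,w\,dA)$. For a bounded harmonic function $\phi$ put
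$$p=\partial\phi,\qquad q=\partial\bar\phi .$$
Both functions are analytic. On the disk, $p=f'$ and $q=g'$.

For $v\in C_c^\infty(\Omega)$ let $\delta v=w^{-1}\partial(wv)=\partial v-(\partial\psi)v$. Integration by parts gives, for every smooth $F$,
\begin{equation}\label{parts}
\langle F,\delta v\rangle=-\langle\bar\partial F,v\rangle .
\end{equation}
Since $\delta\bar\partial-\bar\partial\delta$ is multiplication by $\partial\bar\partial\psi$, this yields the classical identity (see \cite{Hor})
\begin{equation}\label{MKH}
\|\delta v\|^2=\|\bar\partial v\|^2+\int_\Omega(\partial\bar\partial\psi)\,|v|^2w\,dA .
\end{equation}
For a continuous function $y$ on $\Omega$ define
$$N(y)=\sup\{|\langle y,v\rangle| : v\in C_c^\infty(\Omega),\ \|\delta v\|\le1\}\in[0,\infty].$$
Then $N$ is homogeneous and subadditive. The first lemma is the usual duality for the equation $\bar\partial F=y$; its unweighted form is often called Havin's lemma.

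\begin{lemma}\label{dual}
For $x\in A^2_w(\Omega)$ we have $\|H_\phi x\|=N(\bar qx)$ and $\|H_{\bar\phi}x\|=N(\bar px)$. Consequently $T_\phi$ is hyponormal if and only if
\begin{equation}\label{hyp}
N(\bar qx)\le N(\bar px)\qquad\text{for all }x\in A^2_w(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
As $v$ runs through $C_c^\infty(\Omega)$, so does $wv$. By Weyl's lemma, a function in $L^2(\Omega,w\,dA)$ is therefore orthogonal to every $\delta v$ exactly when it is analytic. So the functions $\delta v$ form a dense subspace of $A^2_w(\Omega)^\perp$, and
$$\|H_\phi x\|=\sup\{|\langle\phi x,\delta v\rangle|:\|\delta v\|\le1\}.$$
By \eqref{parts} this equals $N(\bar qx)$, because $\bar\partial(\phi x)=\bar qx$. The same argument applies to $\bar\phi$, and \eqref{hyp} follows from \eqref{comm}.
\end{proof}

The next lemma shows that $N$ is contracted by analytic multipliers and also by their conjugates.

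\begin{lemma}\label{mult}
Let $u\in H^\infty(\Omega)$ with $\|u\|_\infty\le1$, let $y$ be continuous, and let $k\ge1$. Then
\begin{enumerate}[(a)]
\item $N(uy)\le N(y)$;
\item $N(\bar uy)\le N(y)$;
\item $N\big(u^k(1-|u|^2)y\big)\le\frac4{k+2}N(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth $m$ we have $\langle my,v\rangle=\langle y,\bar mv\rangle$. So in each case it is enough to estimate $\|\delta(\bar mv)\|$ in terms of $\|\delta v\|$.

Part (a) follows from $\delta(\bar uv)=\bar u\,\delta v$.

For (b), use \eqref{MKH} twice, together with $\bar\partial(uv)=u\bar\partial v$ and $\partial\bar\partial\psi\ge0$:
\begin{equation}\label{contr}
\|\delta(uv)\|^2=\|u\bar\partial v\|^2+\int_\Omega(\partial\bar\partial\psi)|uv|^2w\,dA\le\|\delta v\|^2 .
\end{equation}

For (c), we compute
$$\delta\big(\bar u^k(1-|u|^2)v\big)=\bar u^k(1-|u|^2)\,\delta v-\bar u^{k+1}u'v .$$
Since $t^k(1-t^2)\le\frac2{k+2}$ on $[0,1]$, the first term has norm at most $\frac2{k+2}\|\delta v\|$. The second term has the same modulus as
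$$\frac{(u^{k+2})'v}{k+2}=\frac{\delta(u^{k+2}v)-u^{k+2}\delta v}{k+2}.$$
By \eqref{contr} applied to $u^{k+2}$, its norm is also at most $\frac2{k+2}\|\delta v\|$.
\end{proof}

\begin{lemma}\label{eval}
Let $K\subset\Omega$ be a compact set on which $p$ does not vanish. There is a constant $C$ such that $\max_K|x|\le CN(\bar px)$ for every analytic function $x$ on $\Omega$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that the closed $r$-neighborhood of $K$ lies in $\Omega$ and contains no zero of $p$. Let $\chi$ be real, smooth and radial, supported in $\{|z|<r\}$, with $\int\chi\,dA=1$. For $a\in K$ put $v_a(z)=\chi(z-a)/(p(z)w(z))$. The mean value property gives $\langle\bar px,v_a\rangle=x(a)$, and $\|\delta v_a\|$ is bounded for $a\in K$.
\end{proof}

We can now show that a bounded multiplier occurring in \eqref{hyp} has norm at most one.

\begin{lemma}\label{sharp}
Suppose that $p\not\equiv0$, that $u\in H^\infty(\Omega)$, and that $N(\bar u\bar px)\le N(\bar px)$ for all $x\in H^\infty(\Omega)$. Then $\|u\|_\infty\le1$.
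\end{lemma}

\begin{proof}
Suppose that $R=\|u\|_\infty>1$, and put $h=u/R$. Fix $k$ so large that
$$\rho=\frac1R+\frac4{k+2}<1 .$$
Let $x\in H^\infty(\Omega)$ and $y=\bar px$. We have $h^ky=h^{k+1}\bar hy+h^k(1-|h|^2)y$. Lemma \ref{mult}(a), Lemma \ref{mult}(c) and the hypothesis give
$$N(h^ky)\le N(\bar hy)+\frac4{k+2}N(y)\le\rho N(y).$$
Taking $x=1,h^k,h^{2k},\dots$ in turn, we get $N(\bar ph^{kj})\le\rho^jN(\bar p)$ for all $j$. Here $N(\bar p)=\|H_{\bar\phi}1\|$ is finite.

If $p(a)\ne0$, Lemma \ref{eval} now gives $|h(a)|^{kj}\le C\rho^j$ with $C$ independent of $j$. Hence $|h(a)|^k\le\rho$. Such points $a$ are dense in $\Omega$, which contradicts $\|h\|_\infty=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{domain}}]
We have $q=up$, and $p\not\equiv0$ because $\phi$ is not constant. If $\|u\|_\infty\le1$, then \eqref{hyp} holds by Lemma \ref{mult}(b), so $T_\phi$ is hyponormal. Conversely, if $T_\phi$ is hyponormal, then \eqref{hyp} and Lemma \ref{sharp} give $\|u\|_\infty\le1$.
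\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item By \eqref{contr}, the map $\delta v\mapsto\delta(uv)$ extends to a contraction $W_u$ on $A^2_w(\Omega)^\perp$. When $q=up$, formula \eqref{parts} gives $H_\phi=W_u^*H_{\bar\phi}$. This makes explicit the contraction in Sadraoui's reformulation of hyponormality (see \cite{CC}). The companion map $\delta v\mapsto\delta(\bar uv)$ is the dual Toeplitz operator with symbol $\bar u$.
\item Condition \eqref{crit} is not sufficient on the Hardy space. The symbol $2z+\bar z^2$ satisfies it, and is hyponormal on $L^2_a$ but not on $H^2$ \cite{CC}.
\end{enumerate}
\end{remark}

From now on $\Omega=\D$ and $w=(1-|z|^2)^\alpha$. We use the notation $\|\cdot\|_\beta$ for all real $\beta$ and for functions that need not be analytic. The letter $C$ denotes constants that may change from line to line. We have
\begin{equation}\label{hardy}
\|v\|_{\alpha-2}\le C\|\delta v\|,\qquad v\in C_c^\infty(\D).
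\end{equation}
For $\alpha>0$ this follows from \eqref{MKH}, since $\partial\bar\partial\psi=\alpha(1-|z|^2)^{-2}$. For $\alpha=0$ we have $4\|\delta v\|^2=\int|\nabla v|^2dA$, and \eqref{hardy} follows from Hardy's inequality $\int|v|^2(1-|z|)^{-2}dA\le4\int|\nabla v|^2dA$. By the Cauchy--Schwarz inequality, \eqref{hardy} gives
\begin{equation}\label{upper}
N(y)\le C\|y\|_{\alpha+2}.
\end{equation}
Since $\phi$ is bounded and harmonic, $|p(z)|\le C(1-|z|)^{-1}$. Hence
$$M:A^2_\alpha\to A^2_{\alpha+2},\qquad Mx=px,$$
is a bounded operator. The following lemma supplies the injectivity of $M^*$. The argument with fractional powers is in the style of Shapiro \cite{Shapiro}.

\begin{lemma}\label{dense}
Assume (i) or (ii) of Theorem \ref{main}. Then $M$ has dense range, and there is a harmonic function $L$ on $\D$ such that
\begin{equation}\label{maj}
1+(1-|z|)\,|p'(z)/p(z)|\le L(z),\qquad z\in\D .
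\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the closure of $pH^\infty(\D)$ in $A^2_{\alpha+2}$. It is invariant under multiplication by $H^\infty(\D)$, and polynomials are dense in $A^2_{\alpha+2}$. So $M$ has dense range as soon as $1\in\mathcal M$.

Assume (i). For univalent $f$, the bound $(1-|z|^2)|f''/f'|\le6$ is Koebe's inequality. Put $\kappa=\sup(1-|z|)|p'/p|$. Then \eqref{maj} holds with $L=1+\kappa$. Integration along radii gives $|p(z)|\ge|p(0)|(1-|z|)^\kappa$.

Fix a branch of $\log p$, and let $\varepsilon=1/m$, where $m$ is an integer greater than $4\kappa$. Suppose that $p^t\in\mathcal M$ for some $t\in[\varepsilon,1]$. For $0<r<1$, the function $p(z)^tp(rz)^{-\varepsilon}$ lies in $\mathcal M$. It is bounded by $C(1-|z|)^{-5/4}$, with $C$ independent of $r$, and this majorant has finite $\|\cdot\|_{\alpha+2}$ norm. Letting $r\to1$ and using dominated convergence, we get $p^{t-\varepsilon}\in\mathcal M$. Starting from $t=1$, we reach $1\in\mathcal M$ after $m$ steps.

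Assume (ii), and let $d\theta$ denote normalized arc length on the circle. Then
$$\frac{p'(z)}{p(z)}=\int\frac{2\zeta}{(\zeta-z)^2}\log|p(\zeta)|\,d\theta(\zeta).$$
So \eqref{maj} holds with $L$ equal to the Poisson integral of $1+2\,|\log|p||$. Let $x_n\in H^\infty(\D)$ be the outer function with boundary modulus $\min(n,1/|p|)$ and $p(0)x_n(0)>0$. Then $px_n$ is outer with boundary modulus $\min(n|p|,1)$. Hence $|px_n|\le1$ and $px_n\to1$ pointwise on $\D$. Dominated convergence gives $1\in\mathcal M$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
If \eqref{crit} holds, then $T_\phi$ is hyponormal by Theorem \ref{domain}. For the necessity, suppose that $T_\phi$ is hyponormal and put $\omega=q/p$. We first show that (i) and (ii) each imply (iii).

Assume (i) or (ii), so that $p$ has no zeros. By Lemma \ref{dual} and \eqref{upper},
$$\|H_\phi x\|\le N(\bar px)\le C\|Mx\|_{\alpha+2},\qquad x\in A^2_\alpha .$$
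Theorem \ref{douglas} gives a bounded operator $B:A^2_{\alpha+2}\to(A^2_\alpha)^\perp$ with $H_\phi=BM$. We claim that
\begin{equation}\label{ident}
\langle By,\delta v\rangle=-\Big\langle\frac{\bar q\,y}{p},\,v\Big\rangle,\qquad y\in A^2_{\alpha+2},\ v\in C_c^\infty(\D).
\end{equation}
For $y=Mx$ this is \eqref{parts} with $F=\phi x$. For fixed $v$, both sides are continuous in $y$, because norm convergence implies uniform convergence on the support of $v$. The range of $M$ is dense by Lemma \ref{dense}, so \eqref{ident} follows.

Next we test \eqref{ident} on reproducing kernels. Fix a real smooth radial function $\chi$, supported in $\{|z|<\frac12\}$, with $\int\chi\,dA=1$. For $a\in\D$ put $d=1-|a|$ and
$$\chi_a(z)=\frac1{d^2}\chi\Big(\frac{z-a}d\Big),\qquad y(z)=\frac1{(1-\bar az)^{\alpha+4}},\qquad v=\frac{\chi_a\,\bar p}{w\,p\,\bar y}.$$
The function $y$ is a constant multiple of the reproducing kernel of $A^2_{\alpha+2}$ at $a$, so $\|y\|^2_{\alpha+2}\le Cd^{-\alpha-4}$. By the mean value property,
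$$\Big\langle\frac{\bar q\,y}p,\,v\Big\rangle=\int_\D\bar\omega\,\chi_a\,dA=\overline{\omega(a)} .$$
Moreover,
$$\delta v=\frac{\bar p}{w\,p\,\bar y}\Big(\partial\chi_a-\chi_a\frac{p'}p\Big).$$
On the support of $\chi_a$ we have $1-|z|\ge d/2$ and $|1-\bar az|\le3d$. Harnack's inequality gives $L(z)\le3L(a)$ there. By \eqref{maj}, the expression in parentheses is therefore at most $Cd^{-3}L(a)$ in modulus. The support has area at most $d^2$, so
$$\|\delta v\|^2\le C\,d^{-\alpha}\,d^{2\alpha+8}\,d^{-6}L(a)^2\,d^2=Cd^{\alpha+4}L(a)^2 .$$
Now \eqref{ident} yields
$$|\omega(a)|\le\|B\|\,\|y\|_{\alpha+2}\,\|\delta v\|\le CL(a),$$
with $C$ independent of $a$. Thus $|\omega|$ has a harmonic majorant, and $\omega\in H^1\subset N^+$.

It remains to treat case (iii). Let $b$ be an outer function with $|b|=\min(1,2/|\omega|)$ on the circle. It exists because $\log^+|\omega|$ is integrable, and $\|b\|_\infty\le1$. The function $u=b\omega$ lies in $N^+$ and has boundary modulus $\min(|\omega|,2)$. By Smirnov's theorem, $u\in H^\infty(\D)$. Lemma \ref{mult}(b) and \eqref{hyp} give
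$$N(\bar u\bar px)=N(\bar b\bar qx)\le N(\bar qx)\le N(\bar px),\qquad x\in H^\infty(\D).$$
By Lemma \ref{sharp}, $\|u\|_\infty\le1$. Hence $|\omega|\le1$ almost everywhere on the circle. A second use of Smirnov's theorem gives $\|\omega\|_\infty\le1$, which is \eqref{crit}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
(a) Let $f$ map $\D$ conformally onto $\Omega$. The unitary operator $x\mapsto(x\circ f)f'$ carries $T_{z+\bar G}$ to the Toeplitz operator on $L^2_a$ with symbol $f+\overline{G\circ f}$. Since $(G\circ f)'/f'=G'\circ f$, the result follows from Theorem \ref{main}(i).

(b) A rational function with no pole in $\D$ belongs to $N^+$. Apply Theorem \ref{main}(iii) and the maximum principle.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{scale}}]
We may assume that $\phi$ is not constant. If (a) holds, then $f'\not\equiv0$, and $g'/f'$ has only removable singularities and is bounded by $1$. So (b) follows from Theorem \ref{domain}. Clearly (b) implies (c).

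Assume (c), and write $f=\sum f_nz^n$ and $g=\sum g_nz^n$. Both coefficient sequences are square summable, since $\phi$ is bounded. We have $H_\phi1=\overline{g-g_0}$ and $H_{\bar\phi}1=\overline{f-f_0}$. For each $\alpha$ in the given set, \eqref{comm} therefore gives
$$\sum_{n\ge1}\big(|f_n|^2-|g_n|^2\big)\frac{\|z^n\|_\alpha^2}{\|z\|_\alpha^2}\ge0 .$$
For $n\ge2$, the ratio equals $n!/\big((\alpha+3)\cdots(\alpha+n+1)\big)$. It is at most $1$ and tends to $0$ as $\alpha\to\infty$. Hence $|g'(0)|\le|f'(0)|$.

If $\tau$ is an automorphism of $\D$, the unitary operator $x\mapsto(x\circ\tau)(\tau')^{1+\alpha/2}$ on $A^2_\alpha$ carries $T_\phi$ to $T_{\phi\circ\tau}$. Applying the last inequality to $\phi\circ\tau$ gives $|g'|\le|f'|$ at $\tau(0)$, which is an arbitrary point of $\D$.
\end{proof}

\section{Symbols with critical points}\label{sec3}

We first show that a zero of $f'$ can always be divided out at the cost of a constant.

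\begin{proof}[{\bf Proof of Theorem \ref{critical}}]
Put $p=f'$, $h=p/(z-a)$ and $F=f-f(a)$. Then $F/(z-a)^2\in H^\infty(\D)$. So
$$g_0(z)=\frac{F(z)}{z-a}+\int_0^z\frac{F(\zeta)}{(\zeta-a)^2}\,d\zeta$$
is a bounded analytic function, and $g_0'=h$.

Choose a real function $\eta\in C_c^\infty(\D)$ equal to $1$ near $a$, and put $m=(1-\eta)/(\bar z-\bar a)$. For $x\in A^2_\alpha$ we have
$$\bar hx=m\,\bar px+\eta\,\bar hx .$$
The function $m$ and its first derivatives are bounded. Since $\delta(\bar mv)=\bar m\,\delta v+(\partial\bar m)v$, inequality \eqref{hardy} gives $N(m\bar px)\le CN(\bar px)$.

For the second term, choose a circle $|z|=r<1$ that surrounds the support of $\eta$ and contains no zero of $p$. By \eqref{upper}, the maximum principle and Lemma \ref{eval},
$$N(\eta\bar hx)\le C\max_{|z|=r}|x|\le CN(\bar px).$$

Thus $N(\bar hx)\le C_0N(\bar px)$ for a constant $C_0>0$ and all $x\in A^2_\alpha$. By Lemma \ref{dual}, the function $g=g_0/C_0$ gives a hyponormal operator $T_{f+\bar g}$, and $g'/f'=1/(C_0(z-a))$.
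\end{proof}

For the last theorem we compute the boundary of the hyponormal region as a continued fraction, and show that it is transcendental. We use Eisenstein's theorem \cite[Part VIII, Chapter 3]{PS}: if a power series with rational coefficients is algebraic over $\mathbb C(t)$, then only finitely many primes divide the denominators of its coefficients.

\begin{proof}[{\bf Proof of Theorem \ref{trans}}]
Let $\phi=\frac12z^2-az+c\bar z$ with $a$ and $c$ real, and let $\alpha=0$. Then $H_{\bar\phi}=\frac12H_{\bar z^2}-aH_{\bar z}$ and $H_\phi=cH_{\bar z}$.

\emph{Step 1: reduction to a Jacobi matrix.}
We have $\|z^m\|^2=1/(m+1)$. Also $P(\bar z^kz^m)=\frac{m-k+1}{m+1}z^{m-k}$ for $m\ge k$, and $P(\bar z^kz^m)=0$ for $m<k$. It follows that
$$\|H_{\bar z}z^m\|^2=\frac1{(m+1)^2(m+2)},\qquad
\langle H_{\bar z^2}z^{m+1},H_{\bar z}z^m\rangle=\frac2{(m+1)(m+2)(m+3)}$$
for $m\ge0$, and that
$$\|H_{\bar z^2}1\|^2=\frac13,\qquad\|H_{\bar z^2}z^m\|^2=\frac4{(m+1)^2(m+3)}\quad(m\ge1).$$
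By rotation invariance, $H_{\bar z^k}z^m$ and $H_{\bar z^l}z^j$ are orthogonal unless $m-k=j-l$.

Put $\mu_n=\frac{n+1}{n+2}$, and write a polynomial $x$ as $x=\sum_{n\ge1}n\sqrt{n+1}\,\beta_nz^{n-1}$. The formulas above give
$$\|H_{\bar\phi}x\|^2-\|H_\phi x\|^2=\langle J_a\beta,\beta\rangle_{\ell^2}+(a^2-c^2)\|\beta\|^2_{\ell^2},$$
where
$$J_a=\begin{pmatrix}
\frac16&-a\sqrt{\mu_1}&&\\
-a\sqrt{\mu_1}&\mu_2&-a\sqrt{\mu_2}&\\
&-a\sqrt{\mu_2}&\mu_3&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.$$
Let $s(a)$ be the minimum of the spectrum of $J_a$. Since polynomials are dense in $L^2_a$,
\begin{equation}\label{region}
T_\phi\text{ is hyponormal}\iff c^2\le a^2+s(a).
\end{equation}

\emph{Step 2: a continued fraction for $s(a)$.}
The operator $J_0$ has the simple eigenvalue $\frac16$, and the rest of its spectrum lies in $[\frac34,1]$. Also $\|J_a-J_0\|\le2|a|$. By analytic perturbation theory \cite[Chapter VII]{Kato}, $s(a)$ is a simple eigenvalue depending analytically on $a$ near $0$. Conjugation by $\operatorname{diag}((-1)^n)$ changes $a$ to $-a$. So we may write
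$$s(a)=\tfrac16-\sigma(t),\qquad t=a^2,$$
with $\sigma$ analytic near $0$ and $\sigma(0)=0$.

For $n\ge2$, let $J_a^{(n)}$ be obtained from $J_a$ by deleting the first $n-1$ rows and columns. For small $a$, all the operators $J_a^{(n)}-s(a)$ are positive and invertible. Let $m_n$ be the upper left entry of the inverse; it is an analytic function of $t$. The Schur complement formula gives
$$m_n^{-1}=\mu_n-s(a)-t\mu_nm_{n+1}.$$
Since $J_a-s(a)$ is not invertible, its Schur complement vanishes, that is, $\sigma=t\mu_1m_2$. Put
$$G_n=t\mu_{n-1}m_n,\qquad e_n=\mu_n-\frac16=\frac{5n+4}{6(n+2)} .$$
Then
\begin{equation}\label{cf}
\sigma=G_2,\qquad G_j=\frac{t\mu_{j-1}}{e_j+\sigma-G_{j+1}}\quad(j\ge2).
\end{equation}

\emph{Step 3: $\sigma$ is not algebraic.}
Let $n\ge3$ be such that $\ell=5n+4$ is prime. Let $\mathcal R$ be the ring of rational numbers whose denominators are prime to $\ell$. The numbers $\mu_1,\dots,\mu_{n-1}$, the numbers $e_2,\dots,e_{n-1}$, and $e_n/\ell$ are all units of $\mathcal R$. Consider the truncated system
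$$\tilde\sigma=\tilde G_2,\qquad\tilde G_j=\frac{t\mu_{j-1}}{e_j+\tilde\sigma-\tilde G_{j+1}}\quad(2\le j<n),\qquad\tilde G_n=0 .$$
It has a solution with every $\tilde G_j\in t\mathcal R[[t]]$, because its right-hand side is a contraction in the $t$-adic metric.

Regard \eqref{cf} as identities between formal power series. For $2\le j<n$, subtraction gives
$$G_j-\tilde G_j=t\mu_{j-1}\big(e_j^{-2}+O(t)\big)\big[(G_{j+1}-\tilde G_{j+1})-(\sigma-\tilde\sigma)\big].$$
Let $\nu\le\infty$ be the order of vanishing of $\sigma-\tilde\sigma$. We have $G_n-\tilde G_n=t\mu_{n-1}/e_n+O(t^2)$. Downward induction on $j$ now shows that
$$G_j-\tilde G_j=\gamma_jt^{n-j+1}+O(t^{n-j+2})+O(t^{\nu+1}),\qquad
\gamma_j=\frac{\mu_{j-1}\cdots\mu_{n-1}}{e_j^2\cdots e_{n-1}^2\,e_n}.$$
For $j=2$, the left side is $\sigma-\tilde\sigma$. If $\nu<n-1$, the right side would be $O(t^{\nu+1})$, which is absurd. Hence $\nu\ge n-1$ and
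$$\sigma-\tilde\sigma=\gamma_2t^{n-1}+O(t^n).$$
Here $\gamma_2$ is $1/\ell$ times a unit of $\mathcal R$. So the coefficients of $\sigma$ up to order $n-1$ are rational, and $\ell$ divides the denominator of the coefficient of $t^{n-1}$.

By Dirichlet's theorem there are infinitely many primes of the form $5n+4$. Therefore $\sigma$ has rational coefficients, and infinitely many primes divide their denominators. By Eisenstein's theorem, $\sigma$ is not algebraic over $\mathbb C(t)$.

\emph{Step 4: conclusion.}
By \eqref{region}, the boundary of the set in the theorem contains the analytic arc
$$c=c(a)=\sqrt{a^2+\tfrac16-\sigma(a^2)},\qquad|a|\text{ small}.$$
The boundary of a semialgebraic subset of $\mathbb R^2$ lies in the zero set of a nonzero polynomial. If our set were semialgebraic, then $c(a)$ would be algebraic over $\mathbb C(a)$, and so $\sigma$ would be algebraic over $\mathbb C(t)$. This contradicts Step 3. The last assertion of the theorem follows because the intersection of a semialgebraic set with an affine plane is semialgebraic.
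\end{proof}

\begin{remark}
In this family $f'(z)=z-a$. For $|a|\ge1$, Theorem \ref{main}(ii) shows that the operator is hyponormal exactly when $|c|\le|a|-1$. For small $|a|$ the critical point lies inside the disk, and \eqref{region} and \eqref{cf} give the transcendental bound
$$c^2\le\tfrac16-\tfrac17a^2+O(a^4).$$
\end{remark}

\end{document}
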